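\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype,parskip,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Symbols in degree three]{A direct construction of degree three symbols over function fields of curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field in one variable over a non-archimedean local field, and let $m$ be prime to the residue characteristic. Gosavi proved that each class in $H^{3}(F,\mu_m^{\otimes 2})$ is the cup product of a character and two Kummer classes. We give a short proof of this theorem, in which the three factors are constructed on a regular model by class field theory and the Chinese remainder theorem. It uses neither field patching nor a local-global principle for divisibility.
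\end{abstract}

\maketitle

\section{Introduction}

By class field theory, an $m$-torsion Brauer class over a local or global field can be written as $\chi\cup(f)$, with $\chi$ a character of order dividing $m$. For the function field $F$ of a curve over a non-archimedean local field of residue characteristic $p$, the corresponding question is whether each class in $H^3(F,\mu_m^{\otimes 2})$ is a single cup product of classes of degree one.

Parimala and Suresh answered this for $p$-adic curves, first for $m=2\neq p$ (\cite{PS98}), and then for any prime $m\neq p$ with $\mu_m\subset F$ (\cite{PS10}, \cite{PS16}). Suresh (\cite{Su20}) extended the latter result to $m=p$ and to curves over number fields, assumed totally imaginary if $m=2$. For $m$ prime to $p$, Gosavi (\cite{Go22}) removed both the primality of $m$ and the hypothesis on roots of unity:

\begin{theorem}[Gosavi]
\label{MAIN}
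Let $K$ be a non-archimedean local field, $F$ the function field of a curve over $K$, and $m$ a positive integer prime to the residue characteristic of $K$. Every $\zeta$ in $H^3(F,\mu_m^{\otimes 2})$ can be written as
\[ \zeta=\chi\cup(f)\cup(g) \]
with $\chi$ in $H^1(F,\Zm)$ and $f,g$ in $F^\times$.
\end{theorem}

The proofs in \cite{PS10}, \cite{PS16}, \cite{Su20} and \cite{Go22} choose two of the factors, and obtain the third from a local-global principle for the divisibility of $\zeta$ by a Brauer class. Most of the work lies in that principle. The first three papers base it on Saltman's analysis of the ramification of division algebras on surfaces (\cite{Sa07}, \cite{Sa08}). Gosavi bases it on field patching for Galois cohomology (\cite{HHK14}), a theorem on reduced norms from \cite{PPS18}, and Gersten's conjecture for complete two dimensional regular local rings.

In this article we prove Theorem \ref{MAIN} without such a principle. On a regular model, take a normal crossing divisor $D$ containing the special fiber and the ramification of $\zeta$. Let $g$ be an equation of $D$, and let $\chi$ take the second residues of $\zeta$ as its values at the nodes of $D$. We obtain $f$ by lifting functions from the components of $D$, chosen so that $\zeta$ and $\chi\cup(f)\cup(g)$ have the same residues along $D$. The difficulty is that the zeros of $f$ may create new residues. Our main observation is that \emph{the zero locus of $f$ can be made regular}. Then at most one curve through a given closed point can carry a new residue, and the reciprocity law at that point forces this residue to vanish. Finitely many closed points escape this argument, and at each of them we make either $\chi$ or $(f)$ trivial.

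Section \ref{PRELIM} recalls the standard facts on residues. Section \ref{APPROX} contains three approximation lemmas, and Section \ref{PROOF} deduces the theorem.

\section{Acknowledgements}

Several ideas below come from earlier work. The choice of $\chi$ and $g$ follows the last section of \cite{Go22}. Checking the identity by residues through Kato's theorem, and correcting a function by a norm, are techniques of \cite{PS10}. The use of reciprocity to exclude ramification along a single regular curve appears in \cite[Section 2]{PS16} and in \cite{Go22}. In \cite{Sa07} and \cite[Section 2]{PS10}, divisors are moved to regular horizontal curves by means of Picard groups; Lemma \ref{LIFT} takes the place of that step. The gluing in that lemma is a case of \cite[Proposition 0.3]{Sa08}, and Lemma \ref{CHARACTER} is an easy instance of the lifting problem studied in \cite{Sa82}.

\section{Preliminaries}
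\label{PRELIM}

We keep the notation of Theorem \ref{MAIN} and assume, as we may, that $m\geq 2$. Let $R$ be the ring of integers of $K$. Cohomology of schemes is \'etale cohomology.

\subsection{Galois Cohomology}
Let $E$ be a field in which $m$ is invertible. We write $(a)\in H^1(E,\mu_m)$ for the Kummer class of $a\in E^\times$. For $\chi$ in $H^1(E,\Zm)$ we put $(\chi,a)=\chi\cup(a)$, an element of $H^2(E,\mu_m)={}_m\br(E)$. If $L/E$ is the cyclic extension cut out by $\chi$, then $a\mapsto(\chi,a)$ induces an isomorphism (\cite[Chapter XIV, \S1]{Se79})
\begin{equation}
\label{CYCLIC}
E^\times/N_{L/E}(L^\times)\cong\ker\bigl(\br(E)\to\br(L)\bigr).
\end{equation}

A discrete valuation $v$ of $E$ whose residue field $k(v)$ has characteristic prime to $m$ gives residue maps $\partial_v\colon H^i(E,\mu_m^{\otimes j})\to H^{i-1}(k(v),\mu_m^{\otimes j-1})$, which factor through the completion $E_v$ (\cite[Chapter II]{GMS03}). A class is \emph{ramified} at $v$ if its residue is nonzero. If $\alpha$ comes from the valuation ring and has reduction $\overline{\alpha}$, then
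\begin{equation}
\label{RESIDUE}
\partial_v(\alpha\cup(a))=v(a)\,\overline{\alpha}.
\end{equation}
If moreover $\alpha$ has degree one and $\overline{\alpha}=0$, then $\alpha$ vanishes over $E_v$ by Hensel's lemma. In that case every cup product having $\alpha$ as a factor is unramified at $v$.

\subsection{Regular Models}
\label{MODELS}
By resolution of singularities (\cite{Lip78}, \cite[Chapter 9, Theorem 2.26]{Li02}), $F$ is the function field of a regular scheme $\X$, projective and flat over $R$, on which the special fiber and the ramification of the given class $\zeta$ are supported in a strict normal crossing divisor
\[ D=C_1+\dots+C_n. \]
Thus the $C_i$ are distinct regular curves, they meet transversally, and no three of them meet. We fix $\X$ and $D$. Let $\mathcal{P}$ be the finite set of \emph{nodes}, the points lying on two of the $C_i$. Every closed point of $\X$ lies on the special fiber, hence on $D$, and has finite residue field. Since $\X$ is projective, any finite subset lies in an affine open set.

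A \emph{curve} on $\X$ means a prime divisor $C$. We write $k(C)$ for its function field and $\partial_C$ for the residue along it. A vertical curve is projective over a finite field, so $k(C)$ is a global field. A horizontal curve is finite over $R$. It is therefore the spectrum of a complete local domain: it has a \emph{single closed point}, and $k(C)$ is a local field.

If a character $\chi$ is defined near a closed point $P$, let $\chi(P)\in\Zm$ be its value on the Frobenius of $k(P)$. If $P$ lies on a regular curve $C$ and $\beta$ is in $H^2(k(C),\mu_m)$, the local invariant $\inv_P(\beta)\in\Zm$ is the value of $\partial_P(\beta)$ on the Frobenius. It vanishes exactly when $\beta$ splits over the completion $k(C)_P$. By \eqref{RESIDUE}, for $\chi$ defined near $P$ and $a$ in $k(C)^\times$,
\begin{equation}
\label{INVARIANT}
\inv_P(\chi,a)=v_P(a)\,\chi(P).
\end{equation}

We use two classical facts about residues on $\X$ (\cite[Propositions 1.7 and 5.2]{Ka86}).

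\begin{theorem}[Kato]
\label{KATO}
Let $\xi$ be a class in $H^3(F,\mu_m^{\otimes 2})$.
\begin{enumerate}
\item Let $P$ be a closed point. If the curves $C$ through $P$ along which $\xi$ is ramified are regular, then the sum of $\inv_P(\partial_C\xi)$ over these curves is zero.
\item If $\partial_C\xi=0$ for every curve $C$ on $\X$, then $\xi=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither statement involves symbols. The first says that the residue maps form a complex. For the reader's convenience we recall how the second follows from absolute purity (\cite{Fu02}) and proper base change, in the manner of \cite{SS10}; this remark is not used later.

By the localization sequence, $\xi$ extends to the complement of a finite set $\Sigma$ of closed points. Let $Y$ be the reduced special fiber, and enlarge $\Sigma$ to contain a set $\Sigma_0$ consisting of one regular point of $Y$ on each component. Through each point of $\Sigma$ choose a regular horizontal curve, transversal to $Y$ if the point is in $\Sigma_0$. Their disjoint union $Z$ gives a Gysin sequence
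\[ H^1(Z,\mu_m)\to H^3(\X,\mu_m^{\otimes2})\to H^3(\X\setminus Z,\mu_m^{\otimes2})\to H^2(Z,\mu_m)=0. \]
On the curves through $\Sigma_0$, proper base change identifies the first arrow with the Gysin map $H^1(\Sigma_0,\mu_m)\to H^3(Y,\mu_m^{\otimes2})$. This map is onto, because $Y\setminus\Sigma_0$ is an affine curve over a finite field and so has no cohomology in degree three. Hence $H^3(\X\setminus Z,\mu_m^{\otimes2})=0$, and $\xi=0$.
\end{remark}

\section{Approximation on a regular model}
\label{APPROX}

We first construct characters with prescribed values.

\begin{lemma}
\label{CHARACTER}
Let $\Sigma$ be a nonempty finite set of closed points of $\X$, and let $r_P\in\Zm$ for $P\in\Sigma$. There are an open set $V\supset\Sigma$ and a class $\chi$ in $H^1(V,\Zm)$ with $\chi(P)=r_P$ for all $P\in\Sigma$.
\end{lemma}

\begin{proof}
Let $B$ be the semi-local ring of $\X$ at $\Sigma$. The ring $B'=B\otimes_RR[\mu_m]$ is finite \'etale over $B$, and over it we may identify $\mu_m$ with $\Zm$. Pick a point $P'$ of $\Sp B'$ above each $P\in\Sigma$. By Kummer theory over the residue fields and the Chinese remainder theorem, there is a unit $u$ of $B'$ whose Kummer character $(u)$ has value $r_P$ at each $P'$, and value $0$ at the other closed points. Put $\chi=\Cor_{B'/B}(u)$. Corestriction commutes with base change. For an extension of finite fields it preserves the value on the Frobenius, since the transfer sends Frobenius to Frobenius. Hence $\chi(P)=r_P$. Finally, $\chi$ extends from $\Sp B$ to an open neighborhood of $\Sigma$.
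\end{proof}

Next we prescribe the second slot of a cyclic algebra at finitely many points of a curve.

\begin{lemma}
\label{SLOT}
Let $C$ be a regular curve on $\X$, let $\Sp O$ be a nonempty affine open subset of $C$, and let $\Sigma\subset\Sp O$ be a finite set of closed points of $C$. Let $\chi\in H^1(k(C),\Zm)$ and $\beta\in H^2(k(C),\mu_m)$. Suppose that $\inv_P(\beta)=0$ for $P\notin\Sigma$, and that for each $P\in\Sigma$ we are given a nonzero $b_P\in O$ with $\inv_P(\beta)=\inv_P(\chi,b_P)$. Then $\beta=(\chi,a)$ for some nonzero $a\in O$ such that $a/b_P$ takes the value $1$ at $P$ for all $P\in\Sigma$.
\end{lemma}

\begin{proof}
Let $L/k(C)$ be the cyclic extension cut out by $\chi$, with norm $N$. By hypothesis $\beta$ splits over every completion of $L$. So it splits over $L$: this is trivial if $L$ is local, and is the Albert--Brauer--Hasse--Noether theorem if $L$ is global. By \eqref{CYCLIC} we have $\beta=(\chi,a_0)$, and after multiplying $a_0$ by an $m$-th power we may take $a_0\in O$.

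For $P\in\Sigma$, \eqref{CYCLIC} applied over $k(C)_P$ gives $b_P/a_0=N(z_P)$ with $z_P$ in $(L\otimes k(C)_P)^\times$. Apply the approximation lemma for Dedekind domains (\cite[Chapter I, \S3]{Se79}) to the integral closure of $O$ in $L$. It gives $z\in L^\times$, as close as we wish to each $z_P$, and integral at all primes not above $\Sigma$. Take $a=a_0N(z)$. This element is close to $b_P$ at $P\in\Sigma$ and integral at the other primes of $O$, as required.
\end{proof}

The last lemma lifts functions from $D$ to a function with regular zero locus. We write $\mathfrak{m}_P$ for the maximal ideal at $P$.

\begin{lemma}
\label{LIFT}
Let $U=\Sp A$ be an affine open subset of $\X$ which contains $\mathcal{P}$ and meets every $C_i$. Let $a_i$ be a nonzero regular function on $C_i\cap U$ for each $i$. Suppose that at every node $P\in C_i\cap C_j$ both $a_i$ and $a_j$ vanish, and one of them has a simple zero. Then there is an $f\in A$ which restricts to $a_i$ on $C_i\cap U$ for all $i$, and such that $f\notin\mathfrak{m}_P^2$ for every closed point $P$ of $\X$ lying in $U$.
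\end{lemma}

\begin{proof}
By transversality, the ideal of $\bigcup_{j\neq i}C_j$ in $A$ maps onto the ideal of functions on $C_i\cap U$ that vanish at the nodes. So $a_i$ has a lift to $A$ that vanishes on the other components. The sum $f_0$ of these lifts restricts to $a_i$ for every $i$.

Let $I\subset A$ be the ideal of $D$, and let $\Sigma$ be the finite set of zeros of the $a_i$ other than the nodes. At $P\in\Sigma$ the divisor $D$ is regular, so a local generator of $I$ lies in $\mathfrak{m}_P\setminus\mathfrak{m}_P^2$. By the Chinese remainder theorem, $I\to\bigoplus_{P\in\Sigma}I/\mathfrak{m}_PI$ is onto. Choose $h\in I$ which, at each $P\in\Sigma$, generates $I$ if $f_0\in\mathfrak{m}_P^2$ and lies in $\mathfrak{m}_PI$ otherwise. Then $f=f_0+h$ restricts to the $a_i$, and $f\notin\mathfrak{m}_P^2$ for $P\in\Sigma$. At a node the same holds because $f$ has a simple zero on one branch. At the remaining closed points $f$ is a unit.
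\end{proof}

\section{Proof of the main theorem}
\label{PROOF}

\begin{proof}[\textbf{Proof of Theorem \ref{MAIN}}]
Put $\beta_i=\partial_{C_i}\zeta$. For a node $P\in C_i\cap C_j$ with $i<j$, put $r_P=\inv_P(\beta_i)$. By Theorem \ref{KATO}(1) we have $\inv_P(\beta_j)=-r_P$, and all invariants of the $\beta_i$ away from the nodes are zero.

\emph{Choice of $\chi$ and $g$.}
Choose an affine open set $U$ containing $\mathcal{P}$ and the generic points of the $C_i$. Let $\mathcal{S}$ be the finite set of closed points of $\X$ outside $U$. Every $C_i$ meets $\mathcal{P}\cup\mathcal{S}$, since a horizontal component meets the special fiber in a node, and a vertical component cannot lie in an affine set. By Lemma \ref{CHARACTER}, there are an open set $V\supset\mathcal{P}\cup\mathcal{S}$ and a class $\chi\in H^1(V,\Zm)$ with
\[ \chi(P)=r_P\quad(P\in\mathcal{P}),\qquad \chi(P)=0\quad(P\in\mathcal{S}). \]
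A semi-local ring has trivial Picard group. So after shrinking $V$ around $\mathcal{P}\cup\mathcal{S}$, there is a $g\in F^\times$ whose divisor on $V$ is $D\cap V$. Since $V$ meets every $C_i$, the character $\chi$ restricts to a character $\chi_i$ of $k(C_i)$, and the set $\mathcal{T}$ of closed points of $\X$ outside $V$ is finite. Note that $\mathcal{T}\subset U\setminus\mathcal{P}$.

\emph{Choice of $f$.}
Fix $i$, and write $C_i\cap U=\Sp O$. For $P$ in $\Sigma=C_i\cap(\mathcal{P}\cup\mathcal{T})$, let $t_P\in O$ be a parameter at $P$, and put
\[
b_P=\begin{cases}
t_P & \text{if } P\in C_j \text{ with } j>i,\\
t_P^{\,m-1} & \text{if } P\in C_j \text{ with } j<i,\\
1 & \text{if } P\in\mathcal{T}.
\end{cases}
\]
The invariant $\inv_P(\chi_i,b_P)$ is $r_P$ and $-r_P$ in the first two cases by \eqref{INVARIANT}, and $0$ in the third. So it equals $\inv_P(\beta_i)$. Lemma \ref{SLOT} gives $a_i\in O$ with $\beta_i=(\chi_i,a_i)$ and $(a_i/b_P)(P)=1$ for $P\in\Sigma$. On the two branches at a node, these functions vanish to orders $1$ and $m-1\geq1$. By Lemma \ref{LIFT}, the $a_i$ have a common lift $f$, regular on $U$, with $f\notin\mathfrak{m}_P^2$ for every closed point $P\notin\mathcal{S}$. Also $f(P)=1$ for $P\in\mathcal{T}$.

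\emph{Comparison of residues.}
Put $\xi=\zeta-\chi\cup(f)\cup(g)$. By Theorem \ref{KATO}(2), it is enough to show that $\xi$ is unramified along every curve on $\X$. Along $C_i$, formula \eqref{RESIDUE} gives
\[ \partial_{C_i}\xi=\beta_i-(\chi_i,a_i)=0. \]
Let $Z$ be any other curve. Then $\partial_Z\zeta=0$, and $Z$ is horizontal, so it is the spectrum of a complete local ring. Let $P$ be its closed point.

If $P\in\mathcal{S}$, then $\chi(P)=0$, and if $P\in\mathcal{T}$, then $f(P)=1$. By Hensel's lemma, $\chi$ in the first case and $(f)$ in the second restricts to zero on $Z$. By the observation following \eqref{RESIDUE}, the class $\chi\cup(f)\cup(g)$ is unramified along $Z$, and so is $\xi$.

Otherwise $P$ lies in $U\cap V$. Suppose that $\partial_Z\xi\neq0$. Along a curve through $P$ that is not in $D$, the classes $\zeta$ and $\chi$ are unramified and $g$ is a unit. Hence $f$ vanishes on every curve through $P$ along which $\xi$ is ramified. As $f\notin\mathfrak{m}_P^2$, the ring $\mathcal{O}_{\X,P}/(f)$ is a discrete valuation ring. So $Z$ is the only such curve, and it is regular. Theorem \ref{KATO}(1) now gives $\inv_P(\partial_Z\xi)=0$. Since $k(Z)$ is complete at $P$, this means that $\partial_Z\xi=0$, a contradiction.

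Thus $\xi=0$, that is, $\zeta=\chi\cup(f)\cup(g)$.
\end{proof}

\end{document}
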